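\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title{Complete identification of coexisting polymorphs\\ from one diffraction pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pentacene films often contain several polymorphs, which are customarily told apart by a single number, the layer spacing $d(001)$. We prove that one ideal diffraction pattern of a textured film, or of a powder, determines far more: the minimum number of polymorphs, all six cell parameters of each, and the single-crystal intensity of every reflection of each. Any number of polymorphs is allowed, reflections may overlap or be extinct, and layer spacings may be equal. The cells need only avoid an explicit set of codimension two. Under a weaker condition we characterize all mixtures that have the same pattern. For almost every textured film, four suitably chosen, unindexed peaks per polymorph already fix all cells. Examples show where identification fails. We also show that an electron diffraction net previously assigned to the 15.0 or 15.4~\AA\ polymorph of pentacene is closely reproduced by the 14.1~\AA\ cell. The work is theoretical and contains no new measurements.
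\end{abstract}

\section*{Introduction}

Pentacene is a model organic semiconductor, and its charge transport depends on how its herringbone layers are packed. Campbell {\it et al.} reported a triclinic structure in the early sixties \cite{Campbell}. Mattheus {\it et al.} \cite{Mattheus} later distinguished four polymorphs, with $d(001)=14.1$, 14.4, 15.0 and 15.4~\AA, and usually found more than one on a single film. They obtained complete cells for the first two and partial cells for the others, for which structural models were subsequently proposed \cite{Model}. In 2007 the 15.4~\AA\ structure was determined by Schiefer {\it et al.}, Yoshida {\it et al.} and Nabok {\it et al.} \cite{Schiefer,Yoshida,Nabok}, and Siegrist {\it et al.} recovered the Campbell structure at high temperature \cite{Siegrist}.

Such studies rest on dividing the peaks of a mixed specimen among unknown phases. Several methods are now available. Simbrunner {\it et al.} derived equations for indexing fibre-textured films \cite{Simbrunner}, which Kainz {\it et al.} automated \cite{Kainz}. Wejdemann and Poulsen index unknown mixtures when individual grains are resolved \cite{Wejdemann}. Gao {\it et al.} decompose multiphase powder patterns by machine learning \cite{Gao}. These methods search for a solution, and do not establish that there is only one.

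Uniqueness has mainly been studied for a single lattice. Mighell and Santoro showed that different lattices can have the same powder line positions \cite{Mighell}. Schiemann proved that positions together with their exact multiplicities determine the lattice \cite{Schiemann}, but multiplicities are not measured. Oishi-Tomiyasu investigated pairs of lattices with equal sets of positions, by splitting a real metric into rational quadratic forms \cite{Oishi}. We borrow that splitting below. We know of no published uniqueness theorem for a mixture of an unknown number of unknown crystals, with unknown extinctions.

In this paper we prove such a theorem. We first determine how often reflections of two polymorphs can overlap. From this we obtain the cells and intensities of all components of a film or powder. We then reduce the data needed for a film to four peaks per polymorph, examine the limits of the results, and return to the published data on pentacene.

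\section*{Theoretical procedures}

We use kinematic theory, with scattering vectors $q$ that omit the factor $2\pi$. In a {\em powder} the position of a reflection is $p(q)=|q|$, and we put $G=O(3)$. In a {\em film} each phase has a lattice plane on the substrate and a random azimuth. We then take $c^*$ along the normal. The position is $p(q)=(\rho,|z|)$, where $z$ is the height of $q$ and $\rho$ the length of its in-plane component. Here $G$ consists of the orthogonal maps that preserve the normal line. Different contact planes count as different phases.

Phase $i$ has reciprocal lattice $L_i$ and cell volume $V_i$. Its intensity is zero off $L_i$, and on $L_i$ it is
\begin{equation}\label{eq:I}
 I_i(q)=\Big|\sum_j w_{ij}\exp\big(-U_{ij}(q)+2\pi{\rm i}\,q\cdot x_{ij}\big)\Big|^2 .
\end{equation}
The sum is finite, the $w_{ij}$ are real, and the $U_{ij}$ are real quadratic forms. This is the independent-atom model with the usual Gaussian expansion of the form factors. It includes anisotropic displacements, occupancies, and a scale factor for the amount of the phase. A reflection is {\em visible} if $I_i(q)>0$. Cells are taken to be primitive, so that the visible reflections generate $L_i$. Nothing else is assumed about extinctions. After geometrical corrections, a specimen with finitely many phases has the pattern
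\begin{equation}\label{eq:P}
 P(p)=\sum_i\ \sum_{q:\,p(q)=p} I_i(q),\qquad p\neq0 .
\end{equation}

Let $\Q L$ denote the set of vectors with rational indices in $L$. Lattices $L$ and $L'$ are {\em commensurate} if $R(\Q L')=\Q L$ for some $R\in G$. This is an equivalence relation. The group
\[
 \Gamma(L)=\{R\in G: R(\Q L)=\Q L\}
\]
consists of the coincidence isometries of $L$ in $G$ \cite{Baake}, that is, its exact twin operations and lattice symmetries. We call $L$ {\em special} in the following cases.
\begin{itemize}
\item Film: all heights $z$ on $L$ are rational multiples of one number, and all values of $\rho^2$ are rational multiples of one number.
\item Powder: the six coefficients of the reciprocal metric span a space of dimension at most two over $\Q$.
\end{itemize}
Tetragonal and hexagonal lattices, standing upright in the case of a film, are special. A lattice commensurate with a special lattice is special.

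A subset of a lattice is {\em sparse} if it has $o(N^3)$ points with $|q|\le N$. We use the following theorem of Pila \cite{Pila}. An irreducible affine variety of dimension $k\ge1$ and degree $D$ contains
\begin{equation}\label{eq:Pila}
 O\big(N^{k-1+1/D+\epsilon}\big)
\end{equation}
integer points with coordinates at most $N$ in absolute value, for every $\epsilon>0$.

\section*{Overlap of the different polymorphs}

Two lattices can share infinitely many peak positions. We show that nearly all such overlaps have a geometrical cause.

\begin{lemma}\label{overlap}
Let $L$ be non-special and $L'$ arbitrary. The set $C$ of $R\in G$ with $R(\Q L')=\Q L$ is finite. Call $(q,q')\in L\times L'$ accidental if $p(q)=p(q')$ but $q\ne Rq'$ for all $R\in C$. The vectors that occur in accidental pairs form sparse subsets of $L$ and of $L'$.
\end{lemma}

\begin{proof}
Use Miller indices as coordinates, and let $S\subset\Z^6$ be the set of pairs with equal positions. For a film we retain only pairs with $z=z'$, since the others follow by $q'\mapsto-q'$. Let $Z\subset\C^6$ be the Zariski closure of $S$. It has finitely many irreducible components, and the points of $S$ are Zariski dense in each. The components are cones, because $S$ is closed under integer multiples.

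{\em Counting.} Suppose first that $\dim Z\le3$. By (\ref{eq:Pila}), every component other than a three-dimensional linear space contains $O(N^{5/2+\epsilon})$ pairs with $|q|=|q'|\le N$. A three-dimensional linear component is spanned by points of $S$, and its real points satisfy $|q|=|q'|$. It is therefore the graph $q=Rq'$ of an orthogonal map with a rational matrix. For a film this map also preserves $z$. Thus $R\in C$, and the pairs on this component are not accidental. Conversely, for each $R\in C$ the graph of $R$ or $-R$ lies in $Z$, and hence is a component. So $C$ is finite, and the lemma holds. It remains to prove $\dim Z\le3$, apart from one case that we treat directly.

{\em Films.} $Z$ lies in $X=\{z=z',\ \rho^2=\rho'^2\}$. This is a quadric of rank four inside a hyperplane, so it is irreducible of dimension four. We must exclude $Z=X$. Choose a $\Q$-basis $\theta_j$ for the span of all coefficients involved, and write
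\[
 z=\sum_j\theta_j\ell_j(q),\qquad \rho^2=\sum_j\theta_jA_j(q),
\]
with rational linear forms $\ell_j$ and rational quadratic forms $A_j$. Do the same for $L'$. The equations $\ell_j(q)=\ell_j'(q')$ and $A_j(q)=A_j'(q')$ hold on $S$, hence on $Z$. Within $X$ we may rotate $q$ about the normal while keeping $q'$ fixed. If $Z=X$, all $\ell_j$ and $A_j$ are therefore invariant under these rotations. The $A_j$ involve only $h$ and $k$, that is, only the in-plane component of $q$. So each $\ell_j$ is a multiple of $z$, and each $A_j$ is a multiple of $\rho^2$. This makes $L$ special, contrary to assumption.

{\em Powders.} Write $|q|^2=\sum\theta_jA_j(q)$ and $|q'|^2=\sum\theta_jA'_j(q')$ in the same way. Again $A_j(q)=A'_j(q')$ on $Z$. As $L$ is non-special, at least three of the $A_j$ are linearly independent.

Assume first that the $A_j'$ are not all multiples of one form. Suppose that a component $W$ has dimension at least four. It contains nonzero real points, so the polynomial $|q|^2$ is nonzero on a dense open part of $W$. For fixed $q$ with $|q|^2=t\ne0$, the admissible $q'$ form a subvariety of the irreducible surface $|q'|^2=t$. This subvariety is proper, since a quadratic form that is constant on the surface is a multiple of $|q'|^2$. It thus has dimension at most one, and the projection of $W$ to $q$ has dense image in $\C^3$.

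The fibres of the projection of $W$ to $q'$ have positive dimension at every point, and all $A_j(q)$ are constant along them. The gradients of the $A_j$ therefore span at most two dimensions for a dense set of $q$, and hence for all $q$. In the real span of the $A_j$ choose independent forms $|q|^2$, $B$ and $D$. Use Cartesian coordinates $x$ in which $B={\rm diag}(b_1,b_2,b_3)$. Then
\begin{align*}
 0=\det(x,Bx,Dx)={}&(b_3-b_2)x_2x_3(Dx)_1+(b_1-b_3)x_3x_1(Dx)_2\\
 &+(b_2-b_1)x_1x_2(Dx)_3 .
\end{align*}
The coefficients of $x_2^2x_3$ and $x_2x_3^2$ give $(b_3-b_2)D_{12}=(b_3-b_2)D_{13}=0$, and cyclically. At least two of the three differences are nonzero, so $D$ is diagonal. The coefficient of $x_1x_2x_3$ is then the determinant with rows $(1,1,1)$, $(b_i)$ and $(D_{ii})$. It is nonzero by independence. This contradiction gives $\dim Z\le3$.

In the remaining case $|q'|^2=\theta A'(q')$ with $A'$ integral. Then $L'$ is special and $C$ is empty. Take $\theta_1=\theta$. On $S$ we have $A_j(q)=0$ for $j\ge2$, and two of these forms are independent. Their common zeros are a finite union of lines and planes through the origin, so the $q$ are sparse. Moreover, $A'(q')=A_1(q)$ is a value of one of finitely many positive rational binary forms. Here a unary form $tx^2$ is regarded as part of $t(x^2+y^2)$.

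Fix one such binary form, of discriminant $\Delta<0$. For every large prime $r$ modulo which $\Delta$ is a non-residue, its nonzero values contain $r$ to an even power. The ternary form $A'$ has $r^2-1$ nonzero zeros modulo $r$. Each has $r^3$ lifts modulo $r^2$, of which $r^2$ remain zeros. Hence $r$ divides $A'(q')$ exactly once for a fraction
\[
 f_r=(r^2-1)(r^3-r^2)/r^6
\]
of all $q'$, and these $q'$ are excluded. The conditions at different primes are independent by the Chinese remainder theorem. By Dirichlet's theorem $\sum f_r$ diverges, so $\prod(1-f_r)=0$. Thus the $q'$ are sparse as well.
\end{proof}

The next lemma shows that no information is lost by discarding a sparse set of reflections.

\begin{lemma}\label{identity}
Let $H(q)$ be a finite linear combination of functions $\exp(-U(q)+2\pi{\rm i}\,q\cdot x)$, with real quadratic forms $U$. If $H$ vanishes on a coset of a three-dimensional lattice $K$, apart from a sparse set, it vanishes on the whole coset.
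\end{lemma}

\begin{proof}
Write $H=\sum_U e^{-U}T_U$ with distinct forms $U$ and trigonometric sums $T_U$. Discard the $T_U$ that vanish on the coset, and suppose that some remain. Choose a direction in which the remaining forms take distinct values. In a narrow open cone about it, one form $U_0$ lies below all others by a positive multiple of $|q|^2$.

Take $q_0$ in the coset with $T_{U_0}(q_0)\ne0$. Consider the $k\in K$ for which the finitely many numbers $k\cdot x$ are all within a small fixed distance of integers. By compactness of the torus, finitely many translates of this set cover $K$. For these $k$ we have $|T_{U_0}(q_0+k)|\ge|T_{U_0}(q_0)|/2$. At all such points $q_0+k$ far out in the cone, the $U_0$ term dominates and $H\neq0$. These points are not sparse, a contradiction.
\end{proof}

The intensities (\ref{eq:I}) have this form. In particular, the visible reflections of a phase are never sparse.

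\section*{Mixtures of polymorphs: film and powder diffraction}

Sort the phases of a specimen into commensurability classes. Using elements of $G$, turn the members of each class so that they have a common rational span $E$. For a non-special class the group $\Gamma$ of $E$ is finite, by Lemma~\ref{overlap}. Define the twinned intensity of the class by
\begin{equation}\label{eq:J}
 J_E(q)=\sum_{i\ \text{in the class}}\ \sum_{R\in\Gamma}I_i(Rq),\qquad q\in E .
\end{equation}
For given $E$ it does not depend on how the members were turned.

\begin{theorem}\label{general}
Let a film or powder consist of non-special phases. A second, arbitrary specimen has the same pattern if and only if it contains the same commensurability classes, with the same function $J_E$ for each class.
\end{theorem}

\begin{proof}
Sufficiency follows from $P(p)=\sum_E|\Gamma|^{-1}\sum_{p(q)=p}J_E(q)$.

Suppose that the patterns agree. The visible reflections of any phase of either specimen are not sparse, and each shares its position with a reflection of the other specimen. By Lemma~\ref{overlap}, that phase is commensurate with a phase of the other specimen. The classes therefore agree.

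Fix a class. Let $M$ be the sum, and $K$ the intersection, of all lattices of this class in both specimens and their images under $\Gamma$. Both are lattices with rational span $E$. Apply Lemma~\ref{overlap} to $M$ and itself, and to $M$ and each lattice of another class. For $q\in M$ outside a sparse set, the only reflections at position $p(q)$ are the vectors $Rq$, $R\in\Gamma$, in this class. These vectors are distinct unless $q$ lies in one of finitely many planes. Thus, outside a sparse set,
\[
 J_E(q)=P(p(q))=J'_E(q).
\]
On a coset of $K$ in $M$, each term of (\ref{eq:J}) is either identically zero or given by (\ref{eq:I}). Lemma~\ref{identity} gives $J_E=J_E'$ on every coset. Both functions vanish off $M$.
\end{proof}

If a phase is alone in its class and $\Gamma$ lies in its Laue group, then $J_E=|\Gamma|I_i$. Theorem~\ref{general} therefore also yields the intensities of monoclinic and orthorhombic components of this kind. For triclinic materials such as pentacene it takes a particularly strong form.

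We say that a specimen is in {\em general position} if no $L_i$ is special, no two are commensurate, and $\Gamma(L_i)=\{\pm1\}$ for all $i$. Trial lattices {\em index} a pattern if every position with $P>0$ is the position of a vector in one of them. They may predict any number of unobserved peaks.

\begin{theorem}\label{main}
Let a film or powder consist of $m$ phases in general position.
\begin{itemize}
\item[(a)] At least $m$ lattices are needed to index the pattern. If $m$ lattices do so, then after renumbering and turning by elements of $G$, $L_i\subset L_i'$ for all $i$. Each trial cell is thus the true cell or a supercell of it.
\item[(b)] Every $m$-phase specimen with the same pattern has, after renumbering and turning, the same lattices and the same intensities $I_i(hkl)$ for all $i$ and all $hkl$.
\item[(c)] Fix $\eta>0$ and a compact set of trial bases with cell volumes below $2\min V_i$. There are $N<\infty$ and $\varepsilon>0$ with the following property. Any $m$ trial lattices that reproduce all visible positions with $|q|\le N$ to within $\varepsilon$ have, after renumbering and turning, bases within $\eta$ of bases of $L_1,\dots,L_m$.
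\end{itemize}
\end{theorem}

\begin{proof}
(a) The visible reflections of $L_i$ are not sparse. By Lemma~\ref{overlap}, $L_i$ is commensurate with a trial lattice. Different $i$ require different trial lattices, so at least $m$ are needed. If there are $m$, exactly one, $L_i'$, is commensurate with $L_i$. Turn it so that $\Q L_i'=\Q L_i$. Since $\Gamma(L_i)=\{\pm1\}$, Lemma~\ref{overlap} shows that the visible reflections of $L_i$ outside $L_i'$ are sparse. By Lemma~\ref{identity}, $I_i$ vanishes on every nonzero coset of $L_i\cap L_i'$ in $L_i$. The visible reflections generate $L_i$, so $L_i\subset L_i'$.

(b) By Theorem~\ref{general}, the second specimen has one phase in each of the $m$ classes. Friedel's law gives $2I_i=J_E=2I_i'$. The lattices agree because they are generated by the visible reflections.

(c) Otherwise there is a sequence of counterexamples with $N\to\infty$ and $\varepsilon\to0$. Pass to a subsequence on which all trial bases converge. A fixed visible position is matched by vectors with bounded indices, so it is matched exactly in the limit. By (a), the limit lattices contain turned copies of the $L_i$. The index is $V_i'/V_i<2$, and hence equals one. Late terms of the sequence are then not counterexamples.
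\end{proof}

General position is a mild condition on the $6m$ coefficients of the reciprocal metrics. A special metric lies in a rational subspace of dimension two. Commensurability makes one metric a rational transform of another, which imposes six conditions. A metric preserved by a given rational matrix other than $\pm1$ lies in a subspace of dimension at most four. The exceptions are therefore contained in countably many linear subspaces of codimension at least two. In particular, Theorem~\ref{main} holds for almost every specimen even on the hypersurface where two polymorphs have exactly the same $d(001)$.

\section*{Mixed thin films: four reflections per polymorph}

For a film, the required number of peaks can be made explicit. From each phase select $c_i^*$ and three other reflections with $z>0$. We require that these four generate $L_i$ and that any three of them are linearly independent. Only the $4m$ positions are given, without indices and without assignment to phases.

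\begin{theorem}\label{four}
Suppose that the $3m$ heights of the vectors $a_i^*,b_i^*,c_i^*$ are linearly independent over $\Q$, as is true for almost every film. At least $m$ lattices are needed to account for the selected positions. If $m$ lattices do so, they satisfy the conclusion of Theorem~\ref{main}(a).
\end{theorem}

\begin{proof}
Assign to each selected reflection $q_k$ a trial vector $q_k'$ with the same $\rho$ and $z$. Any four vectors of one trial lattice obey a nontrivial integer relation $\sum n_kq_k'=0$, which implies $\sum n_kz_k=0$. Four selected heights obey such a relation only if they come from a single phase, because at most three from each phase are independent. A trial lattice therefore receives at most four peaks, and if it receives four, they belong to one phase. Hence $m$ lattices are needed, and $m$ lattices divide the peaks correctly.

Within one phase, $z$ is injective on $L_i$, so $\sum n_kq_k=0$. Up to a factor this is the only relation among the four vectors. There is thus a linear map $T$ with $Tq_k=q_k'$, and $TL_i\subset L_i'$. It preserves $z$ and fixes $c_i^*$, so it induces a map of the substrate plane. That map preserves the lengths of three pairwise non-parallel vectors. A binary quadratic form is determined by its values on three such vectors, so the map is orthogonal and $T\in G$.
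\end{proof}

The proof also gives an error threshold. Let the trial indices be at most $H$ in absolute value. By Cramer's rule the relations can be chosen with $|n_k|\le6H^3$. Let $\delta$ be the least nonzero value of
\[
 \Big|\sum n_kz_k\Big|\Big/\sum|n_k|
\]
over these $n_k$ and all sets of four selected heights. Suppose that $m$ trial lattices reproduce each $\rho$ and $z$ to within $\varepsilon<\delta$, using vectors on the normal for the specular peaks. Then $|\sum n_kz_k|\le\varepsilon\sum|n_k|$ forces $\sum n_kz_k=0$. The division among phases is again correct, and $T$ exists as before. It changes the selected heights and radii by at most $\varepsilon$, so it lies within $O(\varepsilon)$ of $G$.

Three off-specular rods are necessary. With the $00l$ series and only two other rods, the angle between their in-plane vectors can be varied without moving any peak on them. This gives a continuum of cells.

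For pentacene one may take 001, 110, 120 and 021, or their Friedel mates. The cell then follows from elementary relations of the kind used in \cite{Simbrunner}. Put
\[
 g_{22}=\tfrac14\rho_{02}^2,\qquad g_{11}=2\rho_{11}^2-\rho_{12}^2+2g_{22},\qquad 2g_{12}=\rho_{11}^2-g_{11}-g_{22}.
\]
The inverse of $(g_{ij})$ is the metric of $a$ and $b$. Write $c=xa+yb+d\,n$, where $n$ is the unit normal and $d=d(001)$. From $l=hx+ky+dz$ we obtain, modulo one,
\[
 y=d(z_{11}-z_{12}),\qquad x=-y-dz_{11}.
\]
The relative signs of the heights are fixed by requiring $d(2z_{12}-2z_{11}-z_{02})$ to be an integer. No single crystallite has to be located or tilted.

\section*{Commensurate and special polymorphs: limits of identification}

For two phases, commensurability can be allowed. Let both lattices be non-special with $\Gamma=\{\pm1\}$, and let a second specimen have the same peak positions. Suppose that neither specimen has extinct reflections, and that all cell volumes differ by less than a factor of two. Then the two specimens contain the same lattices. Indeed, by Lemma~\ref{overlap} each $L'_j$ is covered, up to a sparse set, by one turned copy each of $L_1$ and $L_2$. Two proper subgroups cover at most three quarters of a lattice. So $L'_j$ lies in one of the copies, and equals it by the volume condition. The same argument with the specimens exchanged shows that both $L_1$ and $L_2$ occur.

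For three phases this statement is false. Take a generic triclinic cell and form the four stacking variants
\[
 (a,\,b,\,c+s),\qquad s=0,\ \tfrac12a,\ \tfrac12b,\ \tfrac12(a+b).
\]
They have the same volume and the same $d(001)$, and are not congruent because $\Gamma=\{\pm1\}$. On the rod $hk$ the reflection condition is $q\cdot c+q\cdot s\in\Z$, with $q\cdot s=0$, $h/2$, $k/2$ or $(h+k)/2$. If $h$ and $k$ are even, all four variants give the same peaks. Otherwise two variants give one set of peaks, and the other two give a second set. Any three of the variants therefore produce exactly the same positions.

Special lattices cannot be admitted in Theorem~\ref{general}, even with complete intensities. Take two cells with orthogonal axes and the same $c^*$, with
\[
 \rho^2=h^2+8k^2\qquad\text{and}\qquad\rho^2=h^2+16k^2 .
\]
Their volume ratio is $\sqrt2$, so they are not commensurate. For odd $h$ put $\chi_1=(-1)^k$ and $\chi_2=(-1)^{k+(h^2-1)/8}$. For even $h$ put $\chi_1=\chi_2=0$. Let
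\[
 \psi(t)=\sum_{n\ge0}t^{n(n+1)/2},\qquad \varphi(t)=\sum_{n\in\Z}t^{n^2},\qquad e_j=\prod_{n\ge1}(1-t^{jn}).
\]
The classical product formulas \cite{Berndt} read $\psi(t)=e_2^2/e_1$, $\psi(-t)=e_1e_4/e_2$ and $\varphi(-t)=e_1^2/e_2$. They give the known identity
\begin{align*}
 \sum_{h,k}\chi_1\,t^{(h^2+8k^2-1)/8}&=2\psi(t)\varphi(-t)=2e_1e_2\\
 &=2\psi(-t)\varphi(-t^2)=\sum_{h,k}\chi_2\,t^{(h^2+16k^2-1)/8}.
\end{align*}
Thus $\chi_1$ and $\chi_2$ have equal sums at every radius $\rho$.

In each cell, place unit weights at the sixteen sites $(u/8,v/2,0)$ and one extra unit at the origin. The structure factor $F_0$ is 17 if $8\mid h$ and $2\mid k$, and 1 otherwise. Now set
\[
 F_1=\sqrt{F_0^2+\tau\chi_1},\qquad F_2=\sqrt{F_0^2-\tau\chi_2}.
\]
These functions are even, with period 8 in $h$ and 2 in $k$. They are therefore structure factors of real weights on the same sites, and the weights are positive for small $\tau$. With a common isotropic form factor, the film and powder patterns of the mixture are independent of $\tau$. The patterns of the separate phases are not, as their 100 reflections show.

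\section*{The 14.4, 15.0 and 15.4~\AA\ polymorphs: published data}

The pentacene data illustrate why partial cells do not suffice. The 14.4~\AA\ cell of \cite{Mattheus} has $a=6.485$~\AA, $b=7.407$~\AA\ and $\gamma=80.92^\circ$. The Campbell cell has nearly the same layer spacing, but $a=6.06$~\AA, $b=7.90$~\AA\ and $\gamma=85.8^\circ$ \cite{Campbell}. Their $02l$ rods lie at $\rho=2/(b\sin\gamma)=0.273$ and 0.254~\AA$^{-1}$. One of the reflections selected above thus separates two cells that $d(001)$ hardly distinguishes.

The electron diffraction nets ED3 and ED4 of \cite{Mattheus}, listed in Table~\ref{tab}, were assigned to the 15.0 and 15.4~\AA\ polymorphs. An $hk0$ net has mesh area $\sigma=|c|/V$. If $c$ is inclined by an angle $\omega$ from the layer normal, then $V\cos\omega=d/\sigma$. For $d\le15.4$~\AA\ this is at most about 664~\AA$^3$ for ED3 and 611~\AA$^3$ for ED4. The measured volumes are 685~\AA$^3$ for the 14.1~\AA\ cell \cite{Mattheus} and 697~\AA$^3$ for the 15.4~\AA\ cell \cite{Schiefer}. If the calibration is correct and $V\ge685$~\AA$^3$, the zone axes were inclined by at least $14^\circ$ and $26^\circ$.

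Once inclined zones are considered, ED3 needs no new cell. The 14.1~\AA\ polymorph has $a^*=0.1603$, $b^*=0.1328$ and $c^*=0.0708$~\AA$^{-1}$, with $\alpha^*=103.374^\circ$, $\beta^*=91.111^\circ$ and $\gamma^*=94.91^\circ$ \cite{Mattheus}. In units of $10^{-6}$~\AA$^{-2}$,
\begin{align*}
 |a^*+c^*|^2&=25696+5013-440=30269,\\
 |b^*+c^*|^2&=17636+5013-4350=18299,\\
 (a^*+c^*)\cdot(b^*+c^*)&=-1822-220-2175+5013=796 .
\end{align*}
The reflections 101 and 011 span the $[11\bar1]$ zone, whose axis is inclined by $29^\circ$. This net agrees with ED3 to about 1\% in length and $1^\circ$ in angle. The agreement does not prove that the crystallite had the 14.1~\AA\ structure. It shows that ED3 alone is not evidence for a different polymorph.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccc}
 & first vector & second vector & angle\\\hline
ED3 \cite{Mattheus} & 0.173 & 0.134 & $89^\circ$\\
14.1~\AA\ cell, $[11\bar1]$ zone & 0.1740 & 0.1353 & $88.1^\circ$\\
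ED4 \cite{Mattheus} & 0.180 & 0.140 & $89.5^\circ$
\end{tabular}
\caption{\emph{Reported electron diffraction nets and a zone of the single-crystal cell. Lengths are in \AA$^{-1}$.}}
\label{tab}
\end{table}

\section*{Conclusion}

For polymorphs in general position, one ideal film or powder pattern contains the same information as a separate single-crystal data set for every component. The explanation with the fewest phases is unique, in its cells and in all its intensities. For arbitrary non-special lattices, the pattern determines exactly the twinned intensity of each commensurability class.

For almost every textured film, four suitably chosen peaks per polymorph determine the cells. Three commensurate polymorphs can defeat identification by peak positions, and two special polymorphs can defeat the separation of intensities.

These results concern identifiability in kinematic theory. The recovery of intensities uses the complete pattern. Cells are recovered from finite and inexact data, but we give no numerical values for $N$ and $\varepsilon$ in Theorem~\ref{main}(c), and the threshold $\delta$ may be finer than an instrument resolves.

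For pentacene, the net ED3 is compatible with the known single-crystal cell. We have not determined the cell of the 15.0~\AA\ polymorph, which requires off-specular measurements such as those specified above.

\end{document}
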